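\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\Co}{\mathcal C}
\newcommand{\ser}{\langle\!\langle S\rangle\!\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{theoremintro}{Theorem}
\newtheorem{corollaryintro}[theoremintro]{Corollary}

\begin{document}

\title[Finiteness theorems for Leavitt path algebras]{Finiteness theorems for subalgebras and unit groups\\ of Leavitt path algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The algebraic form of Kirchberg's embedding problem asks which algebras embed in the Leavitt algebra $L=L_k(1,2)$. Over any field, we show that finitely generated algebraic subalgebras of $L$ are finite-dimensional, and that the centralizer of a transcendental element $a$ has finite rank over $k[a]$. Consequently, a tensor product of two finitely generated algebras embeds in $L$ only if one factor is finite-dimensional. We also show that torsion subgroups of $L^\times$ are locally finite and that, in positive characteristic, all finitely generated abelian subgroups are undistorted.
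\end{abstract}

\maketitle

\section{Introduction}

The Leavitt algebra plays the same universal role among Leavitt path algebras that the Cuntz algebra $\mathcal O_2$ plays among graph $C^*$-algebras. For a field $k$, we write $L=L_k(1,2)$ for the unital $k$-algebra with generators $x_1,x_2,y_1,y_2$ and relations
\[
 y_ix_j=\delta_{ij},\qquad x_1y_1+x_2y_2=1.
\]
It was introduced by Leavitt \cite{Leavitt} and is isomorphic to each of its matrix algebras (see \cite{AAMS} for background). Brownlowe and S\o rensen \cite{BSembed} proved that the Leavitt path algebra of every countable graph embeds in $L$. Restrictions on subalgebras of $L$ therefore apply to all of these algebras, and restrictions on subgroups of the unit group $L^\times$ apply to all of their general linear groups.

The problem studied here comes from Kirchberg's theorem that every separable exact $C^*$-algebra embeds in $\mathcal O_2$ \cite{KP}. Its algebraic counterpart is to determine which algebras embed in $L$. Tensor products are the basic test case, since $\mathcal O_2\otimes\mathcal O_2\cong\mathcal O_2$. Working with integer coefficients, Brownlowe and S\o rensen \cite{BStensor} showed that the tensor square of the Leavitt algebra has no unital $*$-embedding into it. They reduce to commuting elements of Thompson's group $V$, which sits in $L^\times$ as a group of monomial units. Over a field, and without an involution, there is no such reduction.

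The subgroups of $V$ satisfy several finiteness theorems. Higman \cite{Higman} proved that an element of infinite order has roots of only finitely many orders, R\"over \cite{Rover} proved that torsion subgroups are locally finite, and Bleak et al.\ \cite{Bleak} described centralizers and proved that cyclic subgroups are undistorted. Their arguments use the action of $V$ by prefix replacements. A general unit of $L$ sends a word to a linear combination of words, and the resulting cancellations are the main difficulty in extending these results. The group $L^\times$ is of independent interest: over $\mathbb F_2$ it is finitely presented and acyclic \cite{Khanh}.

The ring-theoretic question behind R\"over's theorem is the Kurosh problem, which asks whether a finitely generated algebraic algebra is finite-dimensional. The answer is negative in general by Golod's examples \cite{Golod}, and finitely presented counterexamples appear in the recent preprint \cite{OpenAI}. Our first result gives a positive answer inside $L$, under a weaker hypothesis.

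\begin{theoremintro}\label{thm:A}
Let $k$ be a field, and let $A\subseteq L$ be the subalgebra generated by a finite set $S$. If every product of elements of $S$ is algebraic over $k$, then $A$ is finite-dimensional.
\end{theoremintro}

Thus every finitely generated infinite-dimensional subalgebra contains a transcendental element. Our second result shows that such elements have small centralizers, in the spirit of Bergman's theorem for free algebras \cite{Bergman}.

\begin{theoremintro}\label{thm:B}
Let $a\in L$ be transcendental over $k$, with centralizer $C(a)$. Then $C(a)\otimes_{k[a]}k(a)$ is a nonzero finite-dimensional algebra over $k(a)$.
\end{theoremintro}

Together, these results have the following consequences for the embedding problem.

\begin{corollaryintro}\label{cor:C}
Let $A$ and $B$ be nonzero finitely generated unital $k$-algebras.
\begin{enumerate}
\item If $A$ is algebraic, then it embeds in $L$ if and only if it is finite-dimensional.
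\item If $A$ is commutative, then it embeds in $L$ if and only if its Krull dimension is at most one.
\item The algebra $A\otimes_kB$ embeds in $L$ if and only if one factor is finite-dimensional and the other embeds in $L$.
\end{enumerate}
\end{corollaryintro}

We do not characterize all subalgebras of $L$, so the general embedding problem remains open. For the unit group, we obtain extensions of the three finiteness theorems for $V$.

\begin{theoremintro}\label{thm:D}
Let $k$ be a field and let $G\leq L^\times$ be finitely generated.
\begin{enumerate}
\item If $G$ is a torsion group, then it is finite.
\item A finitely generated abelian subgroup of $G$ with no unipotent element of infinite order is undistorted in $G$. In positive characteristic, this applies to every finitely generated abelian subgroup.
\item If $k$ is algebraic over a finite field and $g\in L^\times$ has infinite order, then some homomorphism from the centralizer of $g$ in $L^\times$ to $\mathbb Z$ is nonzero on $g$. Hence $g$ has roots of only finitely many orders.
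\end{enumerate}
\end{theoremintro}

The hypotheses in (2) and (3) cannot be dropped, since $L^\times$ contains $\mathrm{GL}_n(k)$ for all $n$.

\begin{corollaryintro}\label{cor:E}
Suppose that $k$ has positive characteristic. A polycyclic group embeds in $L^\times$ if and only if it is virtually abelian. For $n\geq3$, every homomorphism $\mathrm{SL}_n(\mathbb Z)\to L^\times$ has finite image. The Brin--Thompson group $2V$ does not embed in $L^\times$.
\end{corollaryintro}

To prove Theorem~\ref{thm:A}, we collect all products of the generators in one noncommutative power series. After Higman's linearization trick (see \cite{Cohn}), this series is an entry of a matrix
\[
 \sum_{\alpha,\beta}P_\alpha U^{-1}Q_\beta\,x_\alpha y_\beta ,
\]
where $P_\alpha$ and $Q_\beta$ are products of finitely many fixed matrices of power series. This is a Wiener--Hopf factorization, analogous to the first-passage decomposition of random walks on trees \cite{Lalley}. If the algebra is infinite-dimensional, then one of these two matrix semigroups is not nilpotent. A determinant expansion of the kind introduced by Amitsur \cite{Amitsur} detects this on a single periodic word, and that word gives a transcendental element.

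For Theorem~\ref{thm:B}, we follow Burchnall and Chaundy \cite{BC} in representing the centralizer on a generic eigenspace. Cohn's work on eigenrings \cite{Cohn} does the same for free algebras. The eigenspace lies in a finitely presented module. Using Lewin's Schreier technique \cite{Lewin}, which Ara and Brustenga \cite{AB} applied to Leavitt path algebras, we find a basis of this module in which all but finitely many columns of each generator have entries $0,\pm1$. This bounds the dimension of the eigenspace. It also makes $L$ act by bounded operators for every absolute value, so that the valuation argument for undistorted subgroups of linear groups (see \cite{Button}) applies.

Section~\ref{sec:prelim} fixes notation and states the classical results we use. Section~\ref{sec:kurosh} proves Theorem~\ref{thm:A}. Section~\ref{sec:modules} constructs the basis and treats centralizers and distortion. Section~\ref{sec:applications} derives the remaining statements.

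\section{Preliminaries}\label{sec:prelim}

For a word $\alpha=i_1\cdots i_n$ over $\{1,2\}$, put $|\alpha|=n$, $x_\alpha=x_{i_1}\cdots x_{i_n}$ and $y_\alpha=y_{i_n}\cdots y_{i_1}$. We refer to \cite{AAMS} for the following standard facts.

The \emph{Cohn algebra} $\Co$ has the same generators as $L$, subject only to $y_ix_j=\delta_{ij}$. The elements $x_\alpha y_\beta$ form a basis of $\Co$, and $(x_\alpha y_\beta)^*=x_\beta y_\alpha$ defines a $k$-linear anti-automorphism. With $q=1-x_1y_1-x_2y_2$, the kernel of $\Co\to L$ is spanned by the matrix units $x_\alpha qy_\beta$. Every element of this kernel is algebraic. Hence an element of $\Co$ is algebraic whenever its image in $L$ is algebraic.

For a field extension $K$ of $k$, write $L_K=L\otimes_kK$. The elements $y_1,y_2$ generate a free $K$-subalgebra $R_K\subseteq L_K$. For each $b\in L_K$ and all sufficiently large $n$, we have
\begin{equation}\label{eq:clear}
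 b=\sum_{|\alpha|=n}x_\alpha(y_\alpha b),
 \qquad y_\alpha b\in R_K\quad\text{for }|\alpha|=n.
\end{equation}
For every left $L_K$-module $M$, the map $(m_\alpha)_{|\alpha|=n}\mapsto\sum_\alpha x_\alpha m_\alpha$ is a bijection $M^{2^n}\to M$, with inverse $m\mapsto(y_\alpha m)_\alpha$.

The algebra $k[t,t^{-1}]$ is the Leavitt path algebra of one loop, so it embeds in $L$. Since $M_n(L)\cong L$, the algebras $L\times L$ and $M_n(k[t,t^{-1}])$ embed in $L$, as does every finite-dimensional algebra.

We use three classical theorems.
\begin{itemize}
\item \emph{Levitzki's theorem} \cite{RR}. A multiplicative semigroup of nilpotent matrices of a fixed size over a field is nilpotent.
\item \emph{Amitsur's theorem} \cite{Rowen}. Let $\Omega$ be the rational function field over $k$ in the entries of finitely many generic $d\times d$ matrices. The $k$-algebra generated by these matrices lies in a division subalgebra of $M_d(\Omega)$.
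\item \emph{Schur's theorem} \cite{Wehrfritz}. A finitely generated torsion group of matrices over any field is finite.
\end{itemize}

Two words are \emph{conjugate} if they differ by a cyclic rotation. A nonempty word is \emph{primitive} if it is not a proper power. Every nonempty word is a power of a unique primitive word, and the rotations of a primitive word are distinct.

For a finitely generated group $G$, let $|g|_G$ be the word length with respect to a fixed finite symmetric generating set. A finitely generated subgroup $H$ is \emph{undistorted} if $|h|_H\leq c|h|_G$ for some constant $c$ and all $h\in H$. This is independent of the generating sets and is unchanged on replacing $H$ by a subgroup of finite index. A unit $h$ is \emph{unipotent} if $h-1$ is nilpotent.

We will detect distortion with the following standard fact.

\begin{lem}\label{lem:absolute}
Let $K$ be a finitely generated field and let $\Gamma\leq K^\times$ be finitely generated. As $|\cdot|$ ranges over the absolute values of $K$, the maps $\gamma\mapsto\log|\gamma|$ span $\operatorname{Hom}(\Gamma,\mathbb R)$.
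\end{lem}

\begin{proof}
Let $\Gamma_0\leq\Gamma$ be the common kernel of the discrete valuations of $K$. These are integer-valued and separate the points of $\Gamma/\Gamma_0$, so they span $\operatorname{Hom}(\Gamma/\Gamma_0,\mathbb R)$.

Discrete valuations extend to finitely generated field extensions. Therefore each element of $\Gamma_0$ is algebraic over the prime field, and is an algebraic unit in characteristic zero. In positive characteristic, $\Gamma_0$ is finite. In characteristic zero, it lies in the unit group of a number field $K_0\subseteq K$. By Dirichlet's unit theorem, the archimedean absolute values of $K_0$ span $\operatorname{Hom}(\Gamma_0,\mathbb R)$. They extend to $K$, because every embedding $K_0\to\mathbb C$ does.
\end{proof}

\section{Algebraic subalgebras in terms of periodic words}\label{sec:kurosh}

Fix a finite alphabet $S$ and an integer $m\geq1$. We work in the ring $M_m(\Co)\ser$ of formal series $\sum_uc_uu$, where $u$ ranges over words in $S$ and the letters commute with the coefficients. Its subring $\Lambda=M_m(k)\ser$ commutes with the scalar matrices $x_i$ and $y_i$.

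Call a series \emph{small} if its constant term is strictly upper triangular. A product of $mj$ small series has no terms of degree less than $j$. In particular, if $D$ is small, then $1-D$ is invertible by the geometric series. For $P_1,P_2\in\Lambda$ and $\alpha=i_1\cdots i_n$, write $P_\alpha=P_{i_1}\cdots P_{i_n}$.

Let $Y=(Y_s)_{s\in S}$ be a tuple of $d\times d$ matrices over a field $\Omega\supseteq k$, and let $\theta$ be a central variable. The substitution $s\mapsto\theta Y_s$ defines a unital homomorphism
\[
 \pi_Y\colon\Lambda\longrightarrow M_{md}(\Omega[[\theta]]).
\]
For a primitive word $w=s_1\cdots s_n$, define $n\times n$ matrices
\[
 Y^w_s=\sum_{i:\,s_i=s}E_{i,i+1},
\]
with indices taken modulo $n$, and put $\pi_w=\pi_{Y^w}$. These are the transition matrices of a directed cycle labelled by $w$. They have the following properties.
\begin{enumerate}
\item[(a)] If $u(Y^w)\neq0$, then $u$ is a factor of a power of $w$.
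\item[(b)] We have $w(Y^w)=E_{11}$, since the rotations of $w$ are distinct.
\item[(c)] If $v$ is primitive and not conjugate to $w$, then $v(Y^w)^n=0$. Otherwise $v^n$ would label a closed path in the cycle, and so would be conjugate to a power of $w$.
\end{enumerate}

We first show that these substitutions detect the failure of nilpotence.

\begin{prp}\label{prp:periodic}
Let $P_1,P_2\in\Lambda$ be small, and suppose that $P_\alpha\neq0$ for some $\alpha$ of length $m$. Then there are a nonempty word $\gamma$ over $\{1,2\}$ and a primitive word $w$ over $S$ such that $\pi_w(P_\gamma)$ is not nilpotent.
\end{prp}

\begin{proof}
A nonzero noncommutative polynomial does not vanish on generic matrices of sufficiently large size. Applying this to a homogeneous component of an entry of $P_\alpha$, we find a tuple $X$ of generic matrices with $\pi_X(P_\alpha)\neq0$. Let $\mathbb D$ be the division algebra supplied by Amitsur's theorem. The $\pi_X(P_i)$ are $m\times m$ matrices over the division ring $\mathbb D((\theta))$.

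Suppose that all their nonempty products were nilpotent. By Levitzki's theorem, the semigroup they generate would be nilpotent. Let $V_j\subseteq\mathbb D((\theta))^m$ be the sum of the images of the products of length $j$. These subspaces decrease strictly until they vanish, so $V_m=0$. This contradicts $\pi_X(P_\alpha)\neq0$.

Hence $\pi_X(P_\gamma)$ is not nilpotent for some nonempty $\gamma$. After replacing $\gamma$ by $\gamma^m$, we may assume that $P=P_\gamma$ has zero constant term. If $z$ is another central variable, then
\begin{equation}\label{eq:generic}
 \det\bigl(1-z\pi_X(P)\bigr)\neq1.
\end{equation}

We next write $1-zP$ as a convergent product $\Pi_1\Pi_2\cdots$ in $M_m(k[z])\ser$, where $\Pi_n$ is a finite product of factors
\begin{equation}\label{eq:elementary}
 1+cE_{ij}u,\qquad c\in k[z],\quad |u|=n.
\end{equation}
Suppose inductively that $(\Pi_1\cdots\Pi_{n-1})^{-1}(1-zP)$ equals $1$ in degrees below $n$. Write its degree $n$ part as a finite sum of terms $cE_{ij}u$, and let $\Pi_n$ be the product of the corresponding factors in any order. Multiplication by $\Pi_n^{-1}$ removes this part, so the induction continues.

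Now substitute any tuple $Y$ and take determinants. A factor \eqref{eq:elementary} contributes $1$ if $i\neq j$, and $\det(1+c\theta^{|u|}u(Y))$ if $i=j$. The latter expression is unchanged when $u$ is replaced by a conjugate. Choose one representative $v$ of each conjugacy class of primitive words. Every nonempty $u$ is conjugate to a unique power $v^e$ of a representative. Let
\[
 f_v(T)\in1+Tk[z][[T]]
\]
be the product of the polynomials $1+cT^e$ over the diagonal factors belonging to $v$. These series do not depend on $Y$, and
\begin{equation}\label{eq:euler}
 \det\bigl(1-z\pi_Y(P)\bigr)
 =\prod_v\det f_v\bigl(\theta^{|v|}v(Y)\bigr),
\end{equation}
where the product converges $\theta$-adically.

By \eqref{eq:generic}, some $f_w$ is different from $1$. Take $Y=Y^w$ in \eqref{eq:euler}. By (c), every factor with $v\neq w$ equals $1$. By (b), the remaining factor is $f_w(\theta^{|w|})\neq1$. Thus $\pi_w(P)$ is not nilpotent.
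\end{proof}

Now fix elements $a_s\in\Co$ for $s\in S$, and write $a_u=a_{s_1}\cdots a_{s_n}$ for $u=s_1\cdots s_n$.

\begin{lem}\label{lem:linear}
There are $m\geq1$ and small series $Z_0,F_1,F_2,G_1,G_2\in\Lambda$ such that the coefficients $H_u\in M_m(\Co)$ defined by
\[
 Z=Z_0+\sum_{i=1}^2(F_ix_i+G_iy_i),
 \qquad (1-Z)^{-1}=\sum_uH_uu
\]
have the following properties.
\begin{enumerate}
\item The $(1,1)$ entry of $H_u$ is $a_u$.
\item If $w$ is nonempty and $a_w$ is algebraic, then the $H_u$, for $u$ a factor of a power of $w$, span a finite-dimensional $k$-space.
\end{enumerate}
\end{lem}

\begin{proof}
Write each $a_s$ as a sum of terms $\lambda z_1\cdots z_d$, with $\lambda\in k$, $d\geq1$ and $z_j\in\{1,x_1,x_2,y_1,y_2\}$. Start with a vertex numbered $1$. For each term, attach a directed cycle of length $d$ at this vertex, and number its $d-1$ new vertices increasingly along the cycle. Label its edges $z_1,\ldots,z_{d-1},\lambda z_d$. Let $m$ be the total number of vertices.

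Let $W_s\in M_m(\Co)$ be the weighted adjacency matrix of the last edges of the cycles coming from $a_s$. Let $N$ be the weighted adjacency matrix of all edges which are not last edges. Then $N$ is strictly upper triangular. The matrix $T_s=(1-N)^{-1}W_s$ is supported in its first column, and its $(1,1)$ entry is $a_s$.

The series $Z=N+\sum_sW_ss$ has the required form, and
\[
 1-Z=(1-N)\Bigl(1-\sum_sT_ss\Bigr).
\]
Thus $H_u=T_u(1-N)^{-1}$, where $T_u=T_{s_1}\cdots T_{s_n}$. This gives (1).

If $p(a_w)=0$ for a nonzero polynomial $p$, then $T_wp(T_w)=0$. Hence the powers of $T_w$ span a finite-dimensional space. Every factor of a power of $w$ has the form $u'w^ju''$ with $j\geq0$ and $|u'|,|u''|<|w|$, which gives (2).
\end{proof}

\begin{lem}\label{lem:factor}
For $Z$ as above, there are small $P_i,Q_i\in\Lambda$ and an invertible $U\in\Lambda$ such that
\begin{equation}\label{eq:expansion}
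 (1-Z)^{-1}=\sum_{\alpha,\beta}P_\alpha U^{-1}Q_\beta\,x_\alpha y_\beta,
\end{equation}
where $Q_\beta=Q_{j_n}\cdots Q_{j_1}$ for $\beta=j_1\cdots j_n$.
\end{lem}

\begin{proof}
For small $D\in\Lambda$, define the small series $\Phi(D)=Z_0+\sum_iG_i(1-D)^{-1}F_i$. Then
\[
 \Phi(D)-\Phi(D')=\sum_iG_i(1-D)^{-1}(D-D')(1-D')^{-1}F_i.
\]
By induction, $\Phi^{n+1}(0)-\Phi^n(0)$ is a sum of products of at least $n$ small series. Therefore $\Phi^n(0)$ converges to a small fixed point $D$ of $\Phi$.

Put $U=1-D$, $P_i=U^{-1}F_i$ and $Q_i=G_iU^{-1}$. Using $y_ix_j=\delta_{ij}$, we obtain
\begin{align*}
 \Bigl(1-\sum_iQ_iy_i\Bigr)U\Bigl(1-\sum_iP_ix_i\Bigr)
 &=U+\sum_iG_iU^{-1}F_i-\sum_i(F_ix_i+G_iy_i)\\
 &=1-Z.
\end{align*}
Inverting and expanding the two geometric series gives \eqref{eq:expansion}.
\end{proof}

We can now prove Theorem~\ref{thm:A}.

\begin{thm}\label{thm:kurosh}
If every product of elements of a finite set $S\subseteq L$ is algebraic, then $S$ generates a finite-dimensional algebra.
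\end{thm}

\begin{proof}
Choose lifts $a_s\in\Co$ of the elements of $S$. Every $a_u$ is algebraic, and it suffices to show that the $a_u$ span a finite-dimensional space. Apply Lemmas~\ref{lem:linear} and~\ref{lem:factor}. We claim that $P_\alpha=0$ whenever $|\alpha|=m$.

Otherwise, take $\gamma$ and $w$ from Proposition~\ref{prp:periodic}. Since $\pi_w(U)$ is invertible, $\pi_w(P_\gamma^nU^{-1})\neq0$ for every $n$. By (a), the series $P_\gamma^nU^{-1}$ has a nonzero coefficient at some factor $u_n$ of a power of $w$. By \eqref{eq:expansion}, the basis element $x_{\gamma^n}$ of $\Co$ then occurs in an entry of $H_{u_n}$. However, Lemma~\ref{lem:linear}(2) shows that only finitely many basis elements occur in all these matrices. This proves the claim.

By \eqref{eq:expansion} and Lemma~\ref{lem:linear}(1), every $a_u$ is a combination of elements $x_\alpha y_\beta$ with $|\alpha|<m$. All products of the elements $a_s^*$ are also algebraic, so the same argument bounds $|\beta|$ independently of $u$. Hence the $a_u$ involve only finitely many basis elements.
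\end{proof}

\section{Centralizers and distortion in terms of eigenvectors}\label{sec:modules}

The results of this section rest on a normal form for finitely presented modules.

\begin{prp}\label{prp:basis}
Let $K\supseteq k$ be a field, and let $M=L_K/J$ for a finitely generated left ideal $J$. There is a $K$-basis $\mathcal B$ of $M$ such that, for all but finitely many $e\in\mathcal B$, each of the vectors $x_ie$ and $y_ie$ is zero, a basis vector, or a difference of two basis vectors.
\end{prp}

\begin{proof}
Let $\xi$ be the class of $1$, and put $N=R_K\xi$. By \eqref{eq:clear}, we may choose generators $g_1,\ldots,g_r$ of $J$ in $R_K$. Put $J_0=\sum_jR_Kg_j$.

Order the words in $y_1,y_2$ by length and then lexicographically. If the leading word of one generator is a suffix of the leading word of another, subtract a left multiple of the first to lower the second, discarding any zero generator. This process terminates. Afterwards, the elements $ug_j$, with $u$ a word, have distinct leading words.

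Call a word \emph{normal} if it has no leading word of a $g_j$ as a suffix. The normal words span $R_K/J_0$, and no nonzero element of $J_0$ has a normal leading word. Let $\mathcal N$ be the set of normal words whose length is at least the degree of every $g_j$. It is closed under left multiplication by $y_1$ and $y_2$.

Suppose that a nonzero combination $b$ of words in $\mathcal N$ lies in $J$. By \eqref{eq:clear}, we have $y_\alpha b\in J_0$ for long $\alpha$. This is impossible, since $y_\alpha b$ is nonzero and has a normal leading word. Thus $\mathcal P=\mathcal N\xi$ is a linearly independent family. Only finitely many normal words lie outside $\mathcal N$, so $\mathcal P$ extends by finitely many vectors to a basis $\mathcal B_0$ of $N$.

Put $N_j=\bigoplus_{|\alpha|=j}x_\alpha N$. These spaces increase, and their union is $M$ by \eqref{eq:clear}. The independent set $x_1\mathcal P\cup x_2\mathcal P$ spans a subspace of finite codimension in $N_1$. The identities
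\begin{equation}\label{eq:exchange}
 x_1y_1p=p-x_2y_2p\qquad(p\in\mathcal P)
\end{equation}
show that another basis of this subspace is $\mathcal P\cup\mathcal W'$, where
\[
 \mathcal W'=x_2\mathcal P\ \cup\ x_1(\mathcal P\setminus y_1\mathcal P).
\]
Consequently, the map $K\mathcal W'\to N_1/N$ has finite-dimensional kernel and cokernel. By removing finitely many vectors from $\mathcal W'$ and adding finitely many, we obtain a basis $\mathcal W$ of a complement of $N$ in $N_1$. Then
\[
 N_{j+1}=\bigoplus_{|\alpha|=j}x_\alpha N_1
 =N_j\oplus\bigoplus_{|\alpha|=j}x_\alpha K\mathcal W.
\]
Hence $\mathcal B=\mathcal B_0\cup\bigcup_\alpha x_\alpha\mathcal W$ is a basis of $M$.

It remains to check the action. If $e=x_\alpha w$ with $w\in\mathcal W$, then $x_ie\in\mathcal B$. Also $y_ie\in\mathcal B\cup\{0\}$, unless $\alpha$ is empty and $w$ is one of the finitely many added vectors. If $e\in\mathcal P$, then $y_ie\in\mathcal P$, and $x_ie$ either belongs to $\mathcal W'$ or is given by \eqref{eq:exchange}. Each element of $\mathcal W'$ occurs in at most two of these expressions, so the removed vectors cause only finitely many exceptions. Finally, $\mathcal B_0\setminus\mathcal P$ is finite.
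\end{proof}

The next lemma supplies the modules to which we apply this normal form.

\begin{lem}\label{lem:eigenvector}
Let $A\subseteq L$ be a finitely generated commutative unital subalgebra, let $\mathfrak p$ be a minimal prime of $A$, and let $\chi\colon A\to K=\operatorname{Frac}(A/\mathfrak p)$ be the natural map. Then $M=L\otimes_AK$ is the quotient of $L_K$ by a finitely generated left ideal. The vector $\xi=1\otimes1$ is nonzero, and $b\xi=\chi(b)\xi$ for all $b\in A$.
\end{lem}

\begin{proof}
If $b_1,\ldots,b_n$ generate $A$, then $M=L_K/\sum_iL_K(b_i-\chi(b_i))$, and the eigenvector equation is immediate. The $A_{\mathfrak p}$-module $L\otimes_AA_{\mathfrak p}$ contains $A_{\mathfrak p}$, so it is nonzero. Since $\mathfrak pA_{\mathfrak p}$ is nilpotent, its reduction $M$ modulo this ideal is nonzero. As $\xi$ generates $M$, it is nonzero too.
\end{proof}

The following is a more explicit form of Theorem~\ref{thm:B}.

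\begin{thm}\label{thm:centralizer}
Let $a\in L$ be transcendental, and identify the fraction field of $k[a]$ with $K=k(t)$ by sending $a$ to $t$. Then $C(a)\otimes_{k[a]}K$ has finite dimension $r\geq1$. There is a unital $k$-algebra homomorphism
\[
 \rho\colon C(a)\longrightarrow M_r(k(t)),\qquad \rho(a)=tI,
\]
whose kernel consists of the elements annihilated by a nonzero polynomial in $a$.
\end{thm}

\begin{proof}
Let $M=L\otimes_{k[a]}K$, and take a basis $\mathcal B$ from Proposition~\ref{prp:basis}. If $M_0$ is its $k$-span, then $M=M_0\otimes_kK$. The $K$-linear operators
\[
 T\otimes1+F,\qquad T\in\operatorname{End}_k(M_0),\quad \operatorname{rank}_KF<\infty,
\]
form a $k$-algebra. It contains the operators $x_i$ and $y_i$, and hence the action of every element of $L$. Write the action of $a$ in this form.

The operator $T\otimes1-t$ is injective. Indeed, after clearing denominators, a nonzero vector has the form $\sum_{j=0}^nv_jt^j$ with $v_j\in M_0$ and $v_n\neq0$. The coefficient of $t^{n+1}$ in its image is $-v_n$. It follows that $F$ is injective on $\ker(a-t)$, so
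\[
 \dim_K\ker(a-t)\leq\operatorname{rank}_KF<\infty.
\]

Localization is exact, so $C(a)\otimes_{k[a]}K$ is a subspace of $M$. It contains $\xi$, and it lies in $\ker(a-t)$ because $ac\otimes1=ca\otimes1=c\otimes t$ for $c\in C(a)$. Its dimension is therefore finite and positive. Let $\rho$ be the action of $C(a)$ on it by left multiplication. Since $a$ is central in $C(a)$, we have $\rho(c)=0$ if and only if $c\otimes1=0$, which describes the kernel.
\end{proof}

\begin{cor}\label{cor:dependent}
Any two commuting elements $a,b\in L$ are algebraically dependent over $k$.
\end{cor}

\begin{proof}
We may assume that $a$ is transcendental. Clearing denominators in the characteristic polynomial of $\rho(b)$ gives a nonzero polynomial $f$ with $f(a,b)\in\ker\rho$. Then $p(a)f(a,b)=0$ for some nonzero polynomial $p$.
\end{proof}

We now use the same modules to bound word length from below.

\begin{thm}\label{thm:undistorted}
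Let $G\leq L^\times$ be finitely generated, and let $H\leq G$ be a finitely generated abelian subgroup with no unipotent element of infinite order. Then $H$ is undistorted in $G$.
\end{thm}

\begin{proof}
The generators of $G$ and their inverses involve finitely many scalars, so we may assume that $k$ is a finitely generated field. We may also assume that $H$ is free abelian. Let $A$ be the $k$-span of $H$ in $L$, and let $\chi_j\colon A\to K_j$, for $1\leq j\leq n$, be the maps associated with its minimal primes.

If all the $\chi_j(h)$ are roots of unity, then $h^e-1$ lies in the nilradical of $A$ for some $e\geq1$. The hypothesis then gives $h=1$. Thus $H$ embeds in $\prod_j(\chi_j(H)/\mathrm{torsion})$. By Lemma~\ref{lem:absolute}, the functionals
\[
 \lambda(h)=\log|\chi_j(h)|,
\]
as $j$ and the absolute value of $K_j$ vary, span $\operatorname{Hom}(H,\mathbb R)$. Choose a basis $\lambda_1,\ldots,\lambda_d$ among them. Since all norms on $H\otimes\mathbb R$ are equivalent, there is a constant $c$ with
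\begin{equation}\label{eq:norm}
 |h|_H\leq c\sum_{i=1}^d|\lambda_i(h)|\qquad(h\in H).
\end{equation}

Fix one such functional $\lambda$, coming from $\chi_j$ and an absolute value. Let $M=L\otimes_AK_j$, choose a basis $\mathcal B$ as in Proposition~\ref{prp:basis}, and put
\[
 \Bigl\|\sum_{e\in\mathcal B}\mu_ee\Bigr\|=\sum_{e\in\mathcal B}|\mu_e|.
\]
All but finitely many columns of $x_i$ and $y_i$ have norm at most $2$, and every column has finite support. Hence every element of $L$ acts as a bounded operator. Let $\kappa\geq1$ bound the norms of the generators of $G$. For the nonzero eigenvector $\xi$ of Lemma~\ref{lem:eigenvector}, we get
\[
 |\chi_j(h)|\,\|\xi\|=\|h\xi\|\leq\kappa^{|h|_G}\|\xi\|.
\]
Applying this to $h$ and $h^{-1}$ gives $|\lambda(h)|\leq|h|_G\log\kappa$. Together with \eqref{eq:norm}, this proves the theorem.
\end{proof}

\section{Large tensor products and distorted groups do not embed}\label{sec:applications}

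\begin{proof}[Proof of Corollary~\ref{cor:C}]
Item (1) follows from Theorem~\ref{thm:kurosh}, since all finite-dimensional algebras embed in $L$.

For (2), an algebra of Krull dimension at least two contains two algebraically independent elements by Noether normalization. It therefore does not embed, by Corollary~\ref{cor:dependent}. An algebra of Krull dimension zero is finite-dimensional. In dimension one, $A$ is a finite module over a polynomial subalgebra $k[t]$. Let $T$ be its $k[t]$-torsion ideal, and choose $0\neq p\in k[t]$ with $pT=0$. If $pb\in T$, then $b\in T$, so $pb=0$. Thus $T\cap pA=0$, and $A$ embeds in $A/T\times A/pA$. The first factor is free of finite rank over $k[t]$, so it embeds in some $M_n(k[t])$. The second is finite-dimensional. Hence $A$ embeds in $L\times L$, and so in $L$.

For (3), suppose that $A\otimes B$ embeds in $L$. Then both factors embed. If both were infinite-dimensional, Theorem~\ref{thm:kurosh} would give transcendental elements $a\in A$ and $b\in B$. The elements $a\otimes1$ and $1\otimes b$ would commute and be algebraically independent, contrary to Corollary~\ref{cor:dependent}. Conversely, if $\dim A=n$ and $B$ embeds in $L$, then $A\otimes B$ embeds in $M_n(L)\cong L$.
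\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
Elements of finite order are algebraic. By Theorem~\ref{thm:kurosh}, a finitely generated torsion subgroup of $L^\times$ spans a finite-dimensional algebra. It acts faithfully on this algebra, so it is finite by Schur's theorem. This proves (1).

Item (2) is Theorem~\ref{thm:undistorted}, since unipotent elements have finite order in positive characteristic.

For (3), every algebraic unit has finite order, because its minimal polynomial has coefficients in a finite field. Thus $g$ is transcendental. Take $\rho$ and $r$ from Theorem~\ref{thm:centralizer} with $a=g$. For a unit $h$ commuting with $g$, let $\tau(h)$ be the order of vanishing of $\det\rho(h)$ at $t=0$. Then $\tau$ is a homomorphism to $\mathbb Z$, and $\tau(g)=r\geq1$. If $h^n=g$, then $h$ commutes with $g$ and $n\tau(h)=r$, so $n$ divides $r$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:E}]
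By Theorem~\ref{thm:D}(2), no finitely generated subgroup of $L^\times$ has a distorted finitely generated abelian subgroup. The integral Heisenberg group has distorted centre. Since it is contained in every nonabelian torsion-free nilpotent group, every finitely generated nilpotent subgroup of $L^\times$ is virtually abelian.

Let $G\leq L^\times$ be polycyclic. After passing to a subgroup of finite index, it has a torsion-free nilpotent normal subgroup $N$ with abelian quotient \cite{Segal}. By the preceding paragraph, $N\cong\mathbb Z^d$. Suppose that some $g\in G$ acts on $N$ with an eigenvalue of modulus greater than one. Then, for some $h\in N$, the lengths $|g^nhg^{-n}|_N$ grow exponentially while $|g^nhg^{-n}|_G$ grows at most linearly. This is impossible. Applying this also to inverses, we see that all eigenvalues have modulus one, so they are roots of unity by Kronecker's theorem. Hence a subgroup of finite index in $G$ acts on $N$ by commuting unipotent matrices. That subgroup is nilpotent, so $G$ is virtually abelian.

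Conversely, $\mathbb Z^d$ has a faithful diagonal representation over $k[t,t^{-1}]$. Inducing it shows that every finitely generated virtually abelian group embeds in some $\mathrm{GL}_n(k[t,t^{-1}])$, and therefore in $L^\times$.

Next let $\varphi\colon\mathrm{SL}_n(\mathbb Z)\to L^\times$ be a homomorphism, with $n\geq3$. The elementary matrices satisfy $[e_{12}^j,e_{23}^j]=e_{13}^{j^2}$. Thus $\varphi(e_{13})$ has finite order, since otherwise it would generate a distorted subgroup of the image. The normal closure of a nontrivial power of $e_{13}$ has finite index \cite{BMS}, so the image is finite.

Finally, the finitely generated group $2V$ contains a distorted infinite cyclic subgroup by a theorem of Callard and Salo \cite{CS}, so it does not embed in $L^\times$.
\end{proof}

\end{document}
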